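\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}

\usepackage{mathtools}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\inter}[1]{[\![{#1}]\!]}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xI}{\mathcal{I}}
\newcommand{\xJ}{\mathcal{J}}
\newcommand{\xM}{\mathcal{M}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\xT}{\mathcal{T}}
\newcommand{\xV}{\mathcal{V}}
\newcommand{\xFTe}{\xF_{\m{te}}}
\newcommand{\xFTh}{\xF_{\m{th}}}
\newcommand{\xSTe}{\xS_{\m{te}}}
\newcommand{\xSTh}{\xS_{\m{th}}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Val}{\xV\m{al}}
\newcommand{\Var}{\xV\m{ar}}
\newcommand{\Inst}{\m{Inst}}
\newcommand{\Calc}{\m{Calc}}
\newcommand{\CEqn}[4]{\Pi #1.\, #2 \approx #3~[#4]}
\newcommand{\step}{\leftrightarrow_{\xE}}
\newcommand{\conv}{\leftrightarrow_{\xE}^{*}}
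\newcommand{\cec}{\mathrel{\models_{\m{cec}}}}
\newcommand{\Bfnum}[1]{\textcolor{darkgray}{\sffamily\bfseries #1}}

\title{A Short Proof of Completeness for Constrained Equational Theories}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Equational logic and rewriting}
\keywords{constrained equation, logically constrained term rewriting, algebraic
semantics, completeness}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
A constrained equation is an equation in which some variables stand for values of
a built-in model, subject to a logical constraint. Aoto, Nishida and Sch\"opf
proved that, over a consistent theory, such an equation holds in all models
exactly when all of its admissible instances are convertible. Their proof builds
a canonical model by two successive quotients, using confluence of calculation
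steps and a non-standard notion of congruence. In this paper, we give a short and
self-contained proof of the same theorem. One lemma, which lifts valuations to
substitutions, serves for both soundness and completeness, and the canonical
model is a single ordinary quotient of the term algebra.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Logically constrained term rewrite systems (LCTRSs, for short)~\cite{KN13}
combine term rewriting with a built-in model, such as the integers. Terms are
rewritten by calculating in this model and by applying rules guarded by
constraints. The equational logic behind the formalism was set up by Aoto,
Nishida and Sch\"opf~\cite{ANS24}. They call a \emph{constrained equation} (CE,
for short) $e$ \emph{CE-valid} for a set $\xE$ of CEs, written $\xE \cec e$, if
the two sides of every admissible instance of $e$ are convertible. They also
introduce \emph{CE-algebras}, which extend the built-in model, and write
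$\xE \models e$ if $e$ holds in every CE-algebra that satisfies $\xE$. Their
completeness theorem~\cite[Theorem~5.17]{ANS24}\footnote{Statements
of~\cite{ANS24} are numbered as in its full version.} says that
\[
\xE \cec e \quad\Longleftrightarrow\quad \xE \models e
\]
whenever $\xE$ is \emph{consistent}, that is, satisfied by some CE-algebra.

The proof in~\cite{ANS24}, which is the only one we know of, rests on a soundness
theorem and ten lemmas. It first divides the set of terms by calculation steps,
and uses their confluence to show that the result is a CE-algebra. It then
introduces congruences that keep values apart, shows that quotients by them are
CE-algebras, and divides a second time. Along the way, substitutions and
valuations are translated into each other in four separate arguments.

In this paper, we prove the theorem directly from the definitions, under the same
hypotheses. The simplification has two parts:
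\begin{enumerate}
\item We characterize validity in an \emph{arbitrary} CE-algebra by kernels of
homomorphisms (Lemma~\ref{lem:lifting}). The lemma mentions neither $\xE$ nor
rewriting, and it replaces all four translations.
\item We divide only once (Theorem~\ref{thm:completeness}). Confluence was used
to show that calculation does not identify distinct values. But a model of $\xE$
already separates the values modulo the whole conversion relation, so the
intermediate algebra and its theory of congruences can be dropped.
\end{enumerate}
Table~\ref{tab:overview} compares the two proofs. Ours uses no result
of~\cite{ANS24} and does not invoke Birkhoff's completeness theorem. It does not
even need the closure of conversion under substitutions. The idea of a quotient
term model is, of course, Birkhoff's~\cite{Bir35}.

\begin{table}[t]
\caption{The ingredients of the original proof and their counterparts here.}
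\label{tab:overview}
\centering
\begin{tabular}{p{0.60\textwidth}p{0.32\textwidth}}
\hline
In~\cite{ANS24} & In this paper \\
\hline
Normalization and confluence of calculation (Lemma~2.3) & not needed \\
Terms modulo calculation form a CE-algebra (Lemma~5.12) & not needed \\
Non-standard congruences (Lemmas~5.10 and~5.14) & an ordinary quotient \\
Four translations between substitutions and valuations (Lemma~5.5, Theorem~5.6,
both directions of Lemma~5.15) & Lemma~\ref{lem:lifting} \\
Properties of interpretations (Lemmas~2.1, 5.2 and~5.3) &
homomorphisms and~\eqref{eq:ground} \\
Consistency and value-consistency (Lemma~5.16) &
a by-product (Corollary~\ref{cor:consistency}) \\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:preliminaries} fixes notation, and
Section~\ref{sec:validity} recalls CE-validity. Section~\ref{sec:semantics}
recalls CE-algebras and contains the proof. Earlier work is discussed in
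Section~\ref{sec:related-work}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

In this section, we describe the setting of~\cite{ANS24} and the elementary
algebra that we use. All sets, maps and relations are sorted, and inclusions are
read sort by sort.

Fix a signature with sorts $\xS = \xSTh \uplus \xSTe$ and function symbols
$\xF = \xFTh \uplus \xFTe$, each split into a \emph{theory} part and a
\emph{term} part. The argument and result sorts of a theory symbol are theory
sorts. The set $\xV$ contains infinitely many variables of every sort. We write
$\xT$ for the set $\xT(\xF,\xV)$ of terms and $\Var(t)$ for the set of variables
of a term $t$.

Fix also an \emph{underlying model} $\xM = \langle \xI,\xJ \rangle$. It gives a
non-empty set $\xI(\tau)$ for each theory sort $\tau$ and an operation $\xJ(f)$
on these sets for each $f \in \xFTh$. A distinguished set $\Val \subseteq \xFTh$
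of constants, the \emph{values}, names every element of $\xM$ exactly once, and
we identify a value with the element it names. Thus each ground theory term
$g \in \xT(\xFTh)$ evaluates in $\xM$ to a value $\inter{g}$, and $\inter{c} = c$
for $c \in \Val$. There is a theory sort $\m{Bool}$ with the values $\m{true}$
and $\m{false}$. A \emph{logical constraint} is a term of sort $\m{Bool}$ in
$\xT(\xFTh,\xV)$.

An \emph{algebra} $\fM = \langle \fI,\fJ \rangle$ has a non-empty carrier
$\fI(\tau)$ for each $\tau \in \xS$ and an operation $\fJ(f)$ for each
$f \in \xF$. Homomorphisms, congruences and quotients have their usual meaning.
In particular, the \emph{kernel}
$\ker h = \{ \langle u,v \rangle \mid h(u) = h(v) \}$ of a homomorphism $h$ is a
congruence.

The terms form an algebra $\xT$. By recursion on terms, every map from $\xV$ to
an algebra $\fM$ extends uniquely to a homomorphism $\xT \to \fM$. We therefore
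regard a \emph{valuation} over $\fM$ as a homomorphism $\rho\colon \xT \to \fM$,
so that $\rho(t)$ is the interpretation $\inter{t}_{\fM,\rho}$ of~\cite{ANS24}.
Likewise, a \emph{substitution} is a homomorphism $\sigma\colon \xT \to \xT$,
and we write $t\sigma$ for $\sigma(t)$. The composite $\rho \circ \sigma$ is
again a valuation.

\section{CE-Validity via Instances}
\label{sec:validity}

In this section, we recall constrained equations and their validity
from~\cite[Section~3.1]{ANS24}, phrased in terms of sets of instances.

\begin{definition}[constrained equation and its instances]
A \emph{constrained equation} is an expression $e = (\CEqn{X}{s}{t}{\varphi})$.
Here $s$ and $t$ are terms of the same sort, $X$ is a set of variables of theory
sorts, and $\varphi$ is a logical constraint with $\Var(\varphi) \subseteq X$.
A substitution $\sigma$ is \emph{$X$-valued} if $\sigma(X) \subseteq \Val$; in
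that case $\varphi\sigma$ is a ground theory term. It \emph{respects} $e$ if it
is $X$-valued and $\inter{\varphi\sigma} = \m{true}$. We put
\[
\Inst(e) = \{ \langle s\sigma,t\sigma \rangle \mid \sigma \text{ respects } e \}.
\]
A \emph{CE-theory} is a pair $\langle \xM,\xE \rangle$ where $\xE$ is a set of
CEs, and $\Inst(\xE) = \bigcup_{e \in \xE} \Inst(e)$.
\end{definition}

\begin{definition}[conversion and CE-validity]
Let $\Calc$ be the set of all pairs
$\langle f(c_1,\dots,c_n),\, \xJ(f)(c_1,\dots,c_n) \rangle$ with
$f \in \xFTh \setminus \Val$ and $c_1,\dots,c_n \in \Val$. We write $u \step v$
if $u = C[\ell]$ and $v = C[r]$, or vice versa, for a context $C$ and a pair
$\langle \ell,r \rangle \in \Calc \cup \Inst(\xE)$. The reflexive and transitive
closure $\conv$ is called \emph{conversion}. A CE $e$ is \emph{CE-valid}, written
$\xE \cec e$, if $\Inst(e) \subseteq {\conv}$.
\end{definition}

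An equivalence relation on $\xT$ is a congruence exactly when it is closed under
contexts, since arguments can be replaced one at a time. Hence
\begin{equation}
\label{eq:least}
{\conv} \text{ is the least congruence on $\xT$ that contains }
\Calc \cup \Inst(\xE).
\end{equation}

\begin{remark}
Substitutions in~\cite{ANS24} move only finitely many variables, whereas ours are
unrestricted. For finite $X$ this does not affect $\Inst(e)$, because $\sigma$
can be reset to the identity outside $X \cup \Var(s) \cup \Var(t)$. For infinite
$X$ the restriction has to be lifted. Otherwise no substitution is $X$-valued,
and $\CEqn{X}{\m{true}}{\m{false}}{\m{true}}$ is vacuously CE-valid although it
holds in no CE-algebra. So the completeness theorem is to be read either with
finite sets $X$ or with unrestricted substitutions. Our proof covers both
readings.
\end{remark}

\section{Algebraic Semantics via Kernels}
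\label{sec:semantics}

In this section, we characterize validity in a CE-algebra by kernels of
valuations, and then deduce soundness and completeness.

\subsection{CE-Algebras and Lifting of Valuations}

The next two definitions are those of~\cite[Definitions~5.1, 5.4
and~5.9]{ANS24}.

\begin{definition}[CE-algebra]
An algebra $\fM = \langle \fI,\fJ \rangle$ is a \emph{CE-algebra} if
$\xI(\tau) \subseteq \fI(\tau)$ for every $\tau \in \xSTh$ and $\fJ(f)$ extends
$\xJ(f)$ for every $f \in \xFTh$.\footnote{An injective homomorphism is also
allowed in~\cite{ANS24} in place of the inclusion. This is the same up to
renaming elements.}
\end{definition}

\begin{definition}[model and consistency]
Let $\fM$ be a CE-algebra and $e = (\CEqn{X}{s}{t}{\varphi})$ a CE. A valuation
$\rho$ over $\fM$ \emph{respects} $e$ if $\rho(X) \subseteq \Val$ and
$\rho(\varphi) = \m{true}$. We write $\models_{\fM} e$ if $\rho(s) = \rho(t)$ for
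every such $\rho$. A \emph{model} of a CE-theory $\langle \xM,\xE \rangle$ is a
CE-algebra $\fM$ with $\models_{\fM} e'$ for all $e' \in \xE$. The theory is
\emph{consistent} if it has a model, and $\xE \models e$ means that
$\models_{\fM} e$ for every model $\fM$.
\end{definition}

The operations of a CE-algebra extend those of $\xM$. So, by induction on $g$,
every valuation $h$ over a CE-algebra satisfies
\begin{equation}
\label{eq:ground}
h(g) = \inter{g} \quad \text{for all } g \in \xT(\xFTh).
\end{equation}
In particular, $h$ fixes every value. We now come to our only lemma.

\begin{lemma}[lifting]
\label{lem:lifting}
Let $\fM$ be a CE-algebra and $e$ a CE.
\begin{enumerate}
\item $\models_{\fM} e$ if and only if $\Inst(e) \subseteq \ker h$ for all
valuations $h\colon \xT \to \fM$.
\item If a valuation $h\colon \xT \to \fM$ is surjective, then $\models_{\fM} e$
if and only if $\Inst(e) \subseteq \ker h$.
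\end{enumerate}
\end{lemma}

\begin{proof}
Let $e = (\CEqn{X}{s}{t}{\varphi})$. We show for every valuation $h$ that
\[
\Inst(e) \subseteq \ker h
\quad\Longleftrightarrow\quad
\rho(s) = \rho(t) \text{ for all $\rho$ respecting $e$ with }
\rho(\xV) \subseteq h(\xT).
\]
Both items follow, because the condition $\rho(\xV) \subseteq h(\xT)$ holds when
$h = \rho$ and when $h$ is surjective.

By~\eqref{eq:ground}, an $X$-valued substitution $\sigma$ respects $e$ if and
only if the valuation $h \circ \sigma$ does. Taking $\rho = h \circ \sigma$ gives
($\Leftarrow$). For ($\Rightarrow$), let $\rho$ be as on the right. Put
$\sigma(x) = \rho(x) \in \Val$ for $x \in X$, and let $\sigma(x)$ be any
$h$-preimage of $\rho(x)$ for $x \notin X$. Then $\sigma$ is $X$-valued, and
$h \circ \sigma = \rho$ since $h$ fixes values. So $\sigma$ respects $e$, and
$\rho(s) = h(s\sigma) = h(t\sigma) = \rho(t)$.
\end{proof}

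\subsection{Soundness and Completeness w.r.t.\ CE-Validity}

Soundness comes from the first item of the lemma, and completeness from the
second.

\begin{theorem}[soundness]
\label{thm:soundness}
Let $\langle \xM,\xE \rangle$ be a CE-theory. Then ${\conv} \subseteq \ker h$ for
every valuation $h$ over a model. Moreover, $\xE \cec e$ implies $\xE \models e$
for every CE $e$.
\end{theorem}

\begin{proof}
The congruence $\ker h$ contains $\Calc$ by~\eqref{eq:ground} and $\Inst(\xE)$ by
Lemma~\ref{lem:lifting}~\Bfnum{1}. Hence it contains $\conv$ by~\eqref{eq:least}.
If $\xE \cec e$, then $\Inst(e) \subseteq {\conv} \subseteq \ker h$ for all such
$h$, and so $\xE \models e$ by Lemma~\ref{lem:lifting}~\Bfnum{1}.
\end{proof}

\begin{theorem}[completeness]
\label{thm:completeness}
Let $\langle \xM,\xE \rangle$ be a consistent CE-theory and $e$ a CE. Then
$\xE \cec e$ if and only if $\xE \models e$.
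\end{theorem}

\begin{proof}
By Theorem~\ref{thm:soundness}, it suffices to find a model in which only
CE-valid equations hold. Let $\fQ = \langle \fI,\fJ \rangle$ be the quotient
algebra $\xT/{\conv}$, and let $q\colon \xT \to \fQ$ be the quotient map.

By consistency there is a valuation $h$ over some model. If $c \conv d$ for
values $c$ and $d$, then $c = h(c) = h(d) = d$ by~\eqref{eq:ground} and
Theorem~\ref{thm:soundness}. We may therefore rename the class $q(c)$ to $c$ for
each value $c$. For $f \in \xFTh$ and values $c_1,\dots,c_n$, the term
$f(c_1,\dots,c_n)$ is either equal to the value $\xJ(f)(c_1,\dots,c_n)$ or paired
with it in $\Calc$. Thus
\[
\fJ(f)(c_1,\dots,c_n) = q(f(c_1,\dots,c_n)) = \xJ(f)(c_1,\dots,c_n),
\]
and $\fQ$ is a CE-algebra.

Now $q$ is a surjective valuation with kernel $\conv$. By
Lemma~\ref{lem:lifting}~\Bfnum{2}, the CEs that hold in $\fQ$ are exactly the
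CE-valid ones. These include all members of $\xE$ by~\eqref{eq:least}, so $\fQ$
is the required model.
\end{proof}

The same argument recovers the syntactic description of consistency
in~\cite[Lemma~5.16]{ANS24}.

\begin{corollary}
\label{cor:consistency}
A CE-theory is consistent if and only if no two distinct values are convertible.
\end{corollary}

\begin{proof}
The preceding proof derives this property from consistency, and uses only this
property to construct the model $\fQ$.
\end{proof}

We end with an example, adapted from~\cite[Example~5.18]{ANS24}, which shows why
the second item of Lemma~\ref{lem:lifting} asks for surjectivity.

\begin{example}
Let $\xM$ be integer arithmetic, with no term sorts and the single term symbol
$\m{f}\colon \m{Int} \to \m{Int}$. Form a CE-algebra $\fM$ by adding an element
$\bullet$ of sort $\m{Int}$, extending the theory operations arbitrarily, and
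letting $\m{f}$ send every integer to $0$ and $\bullet$ to $1$. Let $e$ be
$\CEqn{\varnothing}{\m{f}(x)}{0}{\m{true}}$. A valuation $h$ with
$h(\xV) \subseteq \Val$ has image $\Val$, and hence $\Inst(e) \subseteq \ker h$.
Yet $e$ fails in $\fM$ under any valuation $\rho$ with $\rho(x) = \bullet$. Such
a $\rho$ cannot be lifted along $h$.
\end{example}

\section{Related Work}
\label{sec:related-work}

The notions of CE-validity, CE-algebra and consistency are due to Aoto, Nishida
and Sch\"opf~\cite{ANS24}, as are the statements of
Theorems~\ref{thm:soundness} and~\ref{thm:completeness} and
Corollary~\ref{cor:consistency}. Our model $\fQ$ is isomorphic to their canonical
model, and the observation that a model separates the values is taken from their
Lemma~5.16. Their inference system $\mathbf{CEC}_0$ plays no part in the
completeness theorem, and we have not considered it.

Quotient term models go back to Birkhoff~\cite{Bir35}; see~\cite{BN98,BS81} for
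textbook accounts and~\cite{Abel21} for a formalized many-sorted proof. Lifting a
valuation by choosing preimages is also standard in the study of free algebras.
Lemma~\ref{lem:lifting} adapts this device to constraints by choosing, for a
variable in $X$, the value itself as the preimage. Encoding the operation tables
of $\xM$ by the ground equations $\Calc$ is an instance of the method of diagrams
from model theory.

Reading a constrained object as the set of its instances is a known technique.
Sch\"opf, Mitterwallner and Middeldorp~\cite{SMM24} turn an LCTRS into a possibly
infinite ordinary rewrite system with the same rewrite relation. Related
interpretations appear in~\cite{ANS26} and in Yamada's
formalization~\cite{Yam}. One could combine such a transformation with Birkhoff's
theorem to prove Theorem~\ref{thm:completeness}. Two tasks would then remain:
relating the validity of a CE to that of its instances, and dealing with ordinary
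models that identify distinct values. Section~\ref{sec:semantics} shows that
these two tasks already make up a complete proof, so the transformation and the
appeal to Birkhoff's theorem can both be omitted.

The semantics of equational specifications over a predefined algebra was studied
before LCTRSs, in other formalisms, by Avenhaus and Becker~\cite{AB92} and by
Antimirov and Degtyarev~\cite{AD93}. We use none of their results and do not
attempt a detailed comparison.

\section{Conclusion}
\label{sec:conclusion}

We have proved the completeness theorem for consistent CE-theories from one
lifting lemma and one quotient. Conversion is contained in the kernel of every
valuation over a model, and it is itself the kernel of a surjective one. The
lemma turns the first fact into soundness and the second into completeness.
Confluence of calculation, the algebra of terms modulo calculation and the
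modified notion of congruence are not required.

\end{document}
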